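\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bN{\mathbb{N}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Failure of the spectral inequality in the plane]{On the failure of the spectral inequality for elliptic operators with continuous coefficients in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lebeau--Robbiano spectral inequality is false for divergence form elliptic operators with continuous coefficients in two dimensions, even for single eigenfunctions and scalar coefficients. For bounded coefficients it fails by a power. Given any ellipticity constant $K>1$, we construct an operator with a sequence of normalized eigenfunctions whose $L_2$ norms away from one point are at most $\exp(-\lambda^{\beta})$ for every $\beta<K/(K+1)$. As a consequence, the associated fractional heat equation of order $s<K/(K+1)$ is not null controllable.
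\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\bR^2$ be a bounded domain, for instance a disc. We study the Dirichlet eigenfunctions of the operator
$$
\cL u=-\Div(ADu),
$$
where $A$ is a real symmetric measurable matrix satisfying
\begin{equation}\label{ell}
K^{-1}|\xi|^2\le A\xi\cdot\xi\le K|\xi|^2,\quad K\in(1,\infty).
\end{equation}
We ask how small an eigenfunction, or a sum of eigenfunctions, can be on an open set. For smooth coefficients and domains, in any dimension, the answer is the spectral inequality of Lebeau and Robbiano \cite{LR}; see also \cite{JL,LZ}.

\begin{statement}\label{st1}
For any nonempty open set $\omega\subset\Omega$, any $\lambda\ge1$, and any linear combination $u$ of eigenfunctions of $\cL$ with eigenvalues at most $\lambda$,
$$
\|u\|_{L_2(\Omega)}\le Ne^{N\sqrt\lambda}\|u\|_{L_2(\omega)},
$$
with a constant $N$ depending only on $\cL$, $\Omega$, and $\omega$.
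\end{statement}

It contains the following bound, which for closed manifolds goes back to Donnelly and Fefferman \cite{DF}.

\begin{statement}\label{st2}
The inequality in Statement \ref{st1} holds whenever $u$ is an eigenfunction of $\cL$ with eigenvalue $\lambda$.
\end{statement}

The spectral inequality is a basic tool in the control of parabolic equations, and much work has gone into relaxing its hypotheses. On sufficiently regular domains it holds for Lipschitz coefficients (see \cite{BM}) and for coefficients that jump across a smooth interface \cite{LRR}. In dimension one, Alessandrini and Escauriaza \cite{AE} proved it for all bounded measurable coefficients. In dimensions three and higher, unique continuation fails for H\"older coefficients \cite{Pl,Mi}, and Filonov \cite{Fi} found a compactly supported eigenfunction. Both statements are then false.

Dimension two is not covered by either argument. Unique continuation holds there for measurable coefficients (see \cite{Al}), so no eigenfunction vanishes on an open set. Castro and Zuazua \cite{CZ} constructed H\"older continuous media in which waves concentrate near a point, but at a rate compatible with Statement \ref{st2}. For real solutions of $\Delta u=Vu$ in the plane with $|V|\le M$, Logunov, Malinnikova, Nadirashvili, and Nazarov \cite{LMNN} bounded the order of vanishing by $\sqrt M$ up to a logarithmic factor. Kukavica and Xu \cite{KX} recently showed that the order $\sqrt{M\log M}$ occurs, with a potential that changes with $M$. As far as we know, it has remained open whether Statements \ref{st1} and \ref{st2} hold in a disc for every fixed $A$ satisfying \eqref{ell}, or for every continuous one.

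We show that they do not. In what follows, $z_0$ is an arbitrary point of $\Omega$, and eigenfunctions are normalized in $L_2(\Omega)$.

\begin{theorem}\label{thm1}
Let $K>1$.
\begin{enumerate}
\item[(i)] There exist a matrix $A$ satisfying \eqref{ell}, smooth away from $z_0$, and eigenfunctions $\phi_k$ of $\cL$ with eigenvalues $\mu_k\to\infty$ such that, for any $\beta<K/(K+1)$ and $\omega\Subset\Omega\setminus\{z_0\}$,
$$
\|\phi_k\|_{L_2(\omega)}\le\exp(-\mu_k^{\beta})\quad\text{for all large }k.
$$
\item[(ii)] Let $\Theta$ be a positive function with $\Theta(\mu)=O(\mu^{\epsilon})$ as $\mu\to\infty$ for every $\epsilon>0$. There exist a continuous matrix $A$ satisfying \eqref{ell}, smooth away from $z_0$, and eigenfunctions $\phi_k$ of $\cL$ with eigenvalues $\mu_k\to\infty$ such that, for any $\omega\Subset\Omega\setminus\{z_0\}$,
$$
\|\phi_k\|_{L_2(\omega)}\le\exp\big(-\Theta(\mu_k)\sqrt{\mu_k}\,\big)\quad\text{for all large }k.
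$$
\end{enumerate}
\end{theorem}

The number $K/(K+1)$ exceeds $1/2$ for every $K>1$ and tends to $1$ as $K\to\infty$. Hence neither statement can be repaired, for all uniformly elliptic operators, by replacing $\sqrt\lambda$ with a fixed power $\lambda^\beta$, $\beta<1$. By (ii), no logarithmic correction repairs them for continuous coefficients.

Anisotropy is not needed for these conclusions.

\begin{theorem}\label{thm2}
Theorem \ref{thm1} remains true with $A=aI$ for a scalar function $a$, provided that the condition on $\beta$ in {\rm(i)} is replaced by $\beta<(K^2+1)/(K+1)^2$.
\end{theorem}

This exponent also exceeds $1/2$ and tends to $1$. We do not prove that either exponent is optimal, and our examples say nothing about H\"older continuous coefficients.

\begin{remark}
For smooth data, the equation $u_t+\cL^su=1_\omega f$ is null controllable in any time $T$ when $s>1/2$; see \cite{MZ,Ml}. By duality, null controllability with $L_2$ controls implies $e^{-T\mu_k^s}\le N\|\phi_k\|_{L_2(\omega)}$. For the operator in Theorem \ref{thm1} (i), it therefore fails for all $T>0$, $s<K/(K+1)$, and $\omega\Subset\Omega\setminus\{z_0\}$.
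\end{remark}

Our construction starts from the waves $e^{-ax}\cos by$, $b^2-a^2=1$, on a cylinder, and raises $b$ step by step in the direction of decay. This general plan is familiar from \cite{Pl,Mi,Me}. Each step has to create new nodal lines. For a real solution in the plane, the maximum principle obstructs this where the local frequency $b$ is large. We therefore lower the frequency to $1$ in a small pocket by a radial stretching, the map behind the examples of Meyers \cite{My} and Astala \cite{As}. In the pocket we insert the wave dislocation of Nye and Berry \cite{NB}. The result is an approximate solution, which becomes exact after a small change of the coefficients.

Section \ref{sec2} contains this construction. In Section \ref{sec3} we transplant it to $\Omega$ and prove Theorem \ref{thm1}. Scalar coefficients are treated in Section \ref{sec4}.

\section{Solutions on a cylinder}\label{sec2}

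We write $z=x+iy$ and $r=|z|$. For $T\in2\pi\bN$, set $\cC_T=\bR\times(\bR/T\bZ)$. The dot product of complex vectors is bilinear. We fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$.

Let $A_0$ be a smooth symmetric matrix on $\cC_T$ satisfying \eqref{ell} and $\det A_0=1$, and put
$$
L_0v=\Div(A_0Dv)+v.
$$
Let $U$ and $m$ be smooth complex functions with $L_0U=mU$, and let $u_0=\re U$. We call the pair $(A_0,U)$ \emph{$(N_0,\varepsilon)$-admissible} if
$$
|D^jA_0|\le N_0,\quad |D^jm|\le\varepsilon,\quad 0\le j\le7,
$$
and if on each unit disc centered at a point of $\supp m$ we have $U\ne0$ and one of the following two conditions holds:
\begin{enumerate}
\item[(a)] $|D^j(DU/U)|\le N_0$ for $0\le j\le7$, and $t^2+|Dt|^2\ge1/N_0$, where $t=D_yu_0/|U|$;
\item[(b)] $|U|+|DU|\le N_0|Du_0|$.
\end{enumerate}

The first lemma turns such a pair into an exact real solution.

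\begin{lemma}\label{lem1}
There are $N,\varepsilon_0>0$, depending only on $K$ and $N_0$, with the following property. If $(A_0,U)$ is $(N_0,\varepsilon)$-admissible and $\varepsilon\le\varepsilon_0$, then there exist a smooth real function $u$ and a measurable symmetric matrix $A$ such that
$$
\Div(ADu)+u=0,\quad \det A=1,\quad |A-A_0|\le N\varepsilon\quad\text{in }\cC_T,
$$
and $u=u_0$, $A=A_0$ outside $\supp m$.
\end{lemma}

\begin{proof}
Take a real partition of unity $\{\theta_i\}$ on $\supp m$, with uniformly bounded derivatives, subordinate to unit discs $B_i$ that are centered on $\supp m$ and have bounded overlap. Then $L_0u_0=\sum_i h_i$, where $h_i=\re(\theta_imU)$. We claim that there are smooth real functions $v_i$, supported in $\supp(\theta_im)$, such that $k_i=h_i+L_0v_i$ satisfies
\begin{equation}\label{claim}
|Dv_i|+|Dk_i|\le N\varepsilon|Du_0|.
\end{equation}

If (b) holds in $B_i$, take $v_i=0$. Suppose that (a) holds. By homogeneity we may assume that $|U|=1$ at the center of $B_i$. Then $U$, $1/|U|$, and $t$ are bounded in $C^7(B_i)$, and $\|h_i\|_{C^5}\le N\varepsilon$. The function $q=t^2+A_0Dt\cdot Dt$ is at least $1/N$ in $B_i$. For any smooth $p$ and $j\in\{0,1\}$,
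\begin{align*}
L_0(t^{j+2}p)&=(j+1)(j+2)\,t^jp\,(q-t^2)\\
&\quad+t^{j+1}\big[(j+2)\big(p\Div(A_0Dt)+2A_0Dt\cdot Dp\big)+tL_0p\big].
\end{align*}
Given $f$, the choice $p=-f/((j+1)(j+2)q)$ therefore yields
$$
t^jf+L_0(t^{j+2}p)=t^{j+1}\tilde f,\quad \|\tilde f\|_{C^{l-2}}\le N\|f\|_{C^l},\quad 2\le l\le5,
$$
with $\supp\tilde f\subset\supp f$. Apply this with $j=0$ and $f=h_i$, and then with $j=1$ to the resulting $\tilde f$. Let $v_i$ be the sum of the two corrections. Each of $v_i$ and $k_i$ is the product of $t^2$ and a function of $C^1$ norm at most $N\varepsilon$. Since $|t|\le N|Du_0|$, this proves \eqref{claim}.

Now set
$$
u_1=u_0+\sum_iv_i,\quad k=L_0u_1=\sum_ik_i,\quad u=u_1-k,\quad J=A_0Du_1.
$$
Then $\Div J=k-u_1=-u$. For small $\varepsilon$, \eqref{claim} gives $|Du|\ge|Du_0|/2$ and
\begin{equation}\label{flux}
|J-A_0Du|=|A_0Dk|\le N\varepsilon|Du|.
\end{equation}
Where $Du=0$ we have $J=0$, and we put $A=A_0$. Elsewhere $J\cdot Du\ge|Du|^2/(2K)$, and we put
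$$
A=\frac{J\otimes J+(Du)^\perp\otimes(Du)^\perp}{J\cdot Du}.
$$
This is the unique symmetric matrix with determinant $1$ that maps $Du$ to $J$. In particular, it equals $A_0$ when $J=A_0Du$. The formula is smooth and homogeneous of degree zero in $(Du,J)$, so \eqref{flux} implies $|A-A_0|\le N\varepsilon$.
\end{proof}

Next we describe one step of the construction. Set $\kappa=2\pi/T$ and $\ell=T(\log T)^2$. For integers $n\ge0$, define $s_n\ge0$, $a_n$, $b_n$, and $W_n$ by
$$
b_n=1+n\kappa=\cosh s_n,\quad a_n=\sinh s_n,\quad W_n=e^{-a_nx+ib_ny}.
$$
Each $W_n$ is a function on $\cC_T$ and satisfies $\Delta W_n+W_n=0$.

\begin{lemma}\label{lem2}
There is $N_0=N_0(K)$ such that, for each sufficiently small $\delta>0$, one can find $c\in(0,1/6)$ with the following property. For all large $T$ and $0\le n\le cT^K$, there is an $(N_0,N_0\delta)$-admissible pair $(A_0,U)$ such that $A_0=I$ for $|x|\ge T$, $U=W_n$ for $x\le-2\ell$, $U$ is a nonzero real multiple of $W_{n+1}$ for $x\ge2\ell$, and
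\begin{equation}\label{drop}
|U(3\ell,\cdot)|\le e^{-6\ell a_n}|U(-3\ell,\cdot)|.
\end{equation}
\end{lemma}

\begin{proof}
We identify $\cC_T$ with the strip $|y|\le T/2$ and set $R=\delta^{-4}$. In this proof $N$ depends only on $K$, the order $j$ of a derivative satisfies $1\le j\le 9$, and $T$ is large in terms of $K$ and $\delta$. We write $f=O(\delta)$ if $f$ and its derivatives up to order $8$ are bounded by $N\delta$.

\medskip
\noindent\emph{Step 1: the pocket.} For $\rho\in(0,T/8]$, define $s=s(r)\ge0$ by
$$
s+\delta^{-1}(1-e^{-s})=(K-1)\int_0^r\big(1-\eta(v/R)\big)\,\eta(v/\rho)\,\frac{dv}{v}.
$$
This function is nondecreasing, vanishes for $r\le R$, and is constant for $r\ge T/4$. The constant depends continuously on $\rho$. It is zero for small $\rho$ and is at least $(K-1)\log(T/(16R))-1/\delta$ for $\rho=T/8$. On the other hand, $e^{s_n}\le2b_n\le2+4\pi cT^{K-1}$. Thus, if $c=c(K,\delta)$ is small, we can choose $\rho$ so that the constant is $s_n$.

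The function $\tau=rs'$ is given by
$$
\tau=(K-1)\frac{\delta e^s}{1+\delta e^s}\big(1-\eta(r/R)\big)\,\eta(r/\rho).
$$
Hence
\begin{equation}\label{tau}
0\le\tau\le K-1,\quad \tau\le K\delta e^s,\quad |D^js|+|D^j\tau|\le Nr^{-j}.
\end{equation}
With $e_r,e_\theta$ the polar frame, define
$$
A_0=\frac1{1+\tau}\,e_r\otimes e_r+(1+\tau)\,e_\theta\otimes e_\theta.
$$
This matrix satisfies \eqref{ell}, $\det A_0=1$, and $|D^jA_0|\le Nr^{-j}$. It equals $I$ unless $R\le r\le T/4$. Put
$$
P=e^s\bar z,\quad Q=\tfrac12e^{-s}z,\quad S=Q-\tfrac12P=-x\sinh s+iy\cosh s.
$$
Then $e^S=e^{iy}$ for $r\le R$ and $e^S=W_n$ for $r\ge T/4$. From $rP_r=(1+\tau)P$, $P_\theta=-iP$, $rQ_r=(1-\tau)Q$, $Q_\theta=iQ$, and $PQ=r^2/2$, we obtain
\begin{equation}\label{ids}
\begin{gathered}
\Div(A_0DP)=0,\quad A_0DP\cdot DP=0,\\
A_0DP\cdot DQ=1,\quad A_0DQ\cdot DQ=-\frac{4\tau}{1+\tau}\frac{Q^2}{r^2}.
\end{gathered}
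\end{equation}

\medskip
\noindent\emph{Step 2: raising the frequency.} Let
$$
Z=\kappa e^{-s_n}P,\quad g=\frac1{1-e^Z},
$$
and set $U=e^Sg$ in the region $r\ge R$, $|x|\le\ell$. For $r\ge T/4$ we have $Z=\kappa\bar z$, so $g$ is $T$-periodic in $y$ and $|D^j\log g|\le NT^{-j}$. For $0<r\le T/4$ we have $|Z|\le\pi/2$ and $|D^jZ|\le Nr^{-j}$. Since $Z/(e^Z-1)$ has a bounded holomorphic logarithm for $|Z|\le\pi$, it follows that $|D^j\log g|\le Nr^{-j}$ there. In particular, $Dg/g=O(\delta)$ for $r\ge R/2$.

Because $g$ is a holomorphic function of $P$, \eqref{ids} gives $L_0U=mU$ with
$$
m=-\frac{4\tau}{1+\tau}\frac{Q^2}{r^2}+\Div(A_0DQ)+2A_0DQ\cdot\frac{Dg}{g}.
$$
The large factor $e^s$ has canceled. By \eqref{tau}, the first term is at most $\tau e^{-2s}\le K\delta$ in modulus, and its derivatives are bounded by $N/r$. Moreover, $|D^jQ|\le Nr^{1-j}$. Therefore $m$ and its derivatives up to order $7$ are bounded by $N\delta$ in this region.

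\medskip
\noindent\emph{Step 3: the dislocation.} In the disc $r\le R$ we replace the pole of $g$ by a zero. Set
$$
\xi=x+i\delta^2y,\quad w=\xi+\delta^2x^2\eta(\delta|\xi|).
$$
Where $|\xi|\le1/\delta$ we have $\Delta w+2iw_y=0$, that is,
\begin{equation}\label{core}
(\Delta+1)(e^{iy}w)=0.
\end{equation}
Also $|w-\xi|\le2\delta|\xi|$ and $|D^jw|\le N$. Hence $w\ne0$ and $Dw/w=O(\delta)$ where $|\xi|\ge1/(2\delta)$.

Let $c_n=-e^{s_n}/\kappa$. In the annulus $R/2\le r\le R$ we have $w=\xi$ and
$$
\frac g{c_nw}=\frac Z{e^Z-1}\cdot\frac1{\bar z\xi},\quad \re(\bar z\xi)=x^2+\delta^2y^2>0.
$$
So this quotient has a single-valued logarithm $H$ in the annulus, with $|H|\le N\log R$ and $DH=O(\delta)$. For $r\le R$ define
$$
U=e^{iy}G,\quad G=c_nw\exp\big((1-\eta(2r/R))H\big).
$$
This joins smoothly with the function from Step 2. Since $R^{-1}\log R\le\delta$, we have $DG/G=O(\delta)$ where $|\xi|\ge1/(2\delta)$. There
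$$
m=2iG_y/G+\Div(DG/G)+(DG/G)\cdot(DG/G),
$$
so $m$ obeys the same bounds as before. By \eqref{core}, we take $m=0$ where $|\xi|\le1/\delta$.

\medskip
\noindent\emph{Step 4: the ends.} For $x\le-\ell$, set
$$
U=W_n\exp\big(-\eta(-x/\ell)\log(1-e^{\kappa\bar z})\big).
$$
For $x\ge\ell$, set
$$
U=-\exp\Big(-\int_0^x\alpha(v)\,dv+ib_{n+1}y-\eta(x/\ell)\log(1-e^{-\kappa\bar z})\Big),
$$
where
$$
\alpha(x)=a_{n+1}-d_n\eta(x/\ell),\quad d_n=a_{n+1}-a_n-\kappa.
$$
Both expressions continue $W_ng$ smoothly. The identity
$$
a_{n+1}^2-(a_n+\kappa)^2=2\kappa(b_n-a_n)\in(0,2\kappa]
$$
shows that $d_n>0$ and $d_n^2\le d_na_{n+1}\le2\kappa$. The two logarithms and their derivatives are bounded by $Ne^{-\kappa\ell}=Ne^{-2\pi(\log T)^2}$, while $b_{n+1}\le T^K$. Thus, up to terms that tend to zero in $C^7$ as $T\to\infty$, uniformly in $n$, we have $m=0$ for $x\le-\ell$ and
$$
m=\alpha^2-a_{n+1}^2-\alpha'=O(\delta)\quad\text{for }x\ge\ell.
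$$
The required form of $U$ for $|x|\ge2\ell$ is clear, and \eqref{drop} follows from $\alpha\ge a_n$.

\medskip
\noindent\emph{Step 5: conditions {\rm(a)} and {\rm(b)}.} A unit disc centered on $\supp m$ lies in $\{|\xi|\ge1/(2\delta)\}$. By Steps 2--4, on this set
$$
U=|U|e^{i\varphi}\ne0,\quad DU/U=DS+O(\delta).
$$
By \eqref{tau}, either $s\le3$ on the whole disc or $s\ge2$ on the whole disc.

In the first case $\tau\le N\delta$. Hence $DU/U$ differs from $(-\sinh s,i\cosh s)$ by at most $N\delta$, and its derivatives of orders $1$ to $7$ are bounded by $N\delta$. For $t=\re(e^{i\varphi}U_y/U)$ this gives
$$
|t+\cosh s\,\sin\varphi|+|D_yt+\cosh^2s\,\cos\varphi|\le N\delta.
$$
So $t^2+|Dt|^2\ge1/2$, and (a) holds.

In the second case, regard $P$, $Q$, and $S$ as maps of the plane. The singular values of $DP$ are $e^s$ and $(1+\tau)e^s$, and the norm of $DQ$ is at most $(1+\tau)e^{-s}/2$. By \eqref{tau}, the least singular value of $DS$ is at least $\sinh s-K\delta$. Consequently,
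$$
|Du_0|=|U|\,\big|\re(e^{i\varphi}DU/U)\big|\ge(\sinh s-N\delta)|U|.
$$
Since $|DU|\le Ne^s|U|$ and $s\ge2$, (b) holds.
\end{proof}

Putting the steps end to end gives the main result of this section.

\begin{proposition}\label{prop1}
Let $1<K_0<K_1$. For all large $T\in2\pi\bN$, there exist a number $X\in[T,T^{K_0+1}(\log T)^2]$, a measurable symmetric matrix $A$ on $\cC_T$ with $\det A=1$ satisfying \eqref{ell} with $K=K_1$, and a smooth real solution of $\Div(ADu)+u=0$ such that $u=\cos y$ for $|x|\le1$ and
$$
A=I,\quad |u|+|Du|\le\exp(-T^{2K_0})\quad\text{for }|x|\ge X.
$$
\end{proposition}

\begin{proof}
We use Lemmas \ref{lem1} and \ref{lem2} with $K=K_0$. Fix $\delta$ so small that Lemma \ref{lem1} applies with $\varepsilon=N_0\delta$ and produces a matrix satisfying \eqref{ell} with $K=K_1$. Let $M=\lfloor cT^{K_0}\rfloor$ and $X=6M\ell$.

For $n=0,\ldots,M-1$, translate the $n$th pair of Lemma \ref{lem2} from $|x|\le3\ell$ to $6n\ell\le x\le6(n+1)\ell$. After multiplication by real constants, consecutive functions agree near their common boundary. We obtain an $(N_0,N_0\delta)$-admissible pair for which $U=W_0=e^{iy}$ when $x\le\ell$, and $U$ is a multiple of $W_M$ when $x\ge X-\ell$. By \eqref{drop} and $a_n\ge n\kappa$,
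$$
|U|\le\exp\big(-3\ell\kappa M(M-1)\big)=\exp\big(-6\pi M(M-1)(\log T)^2\big)\quad\text{for }x\ge X,
$$
and $|DU|\le2b_M|U|$ there. Lemma \ref{lem1} now gives $u$ and $A$ with the desired properties for $x\ge0$. As $u=\cos y$ and $A=I$ near $x=0$, we finish by reflecting in $x$, evenly for $u$ and the diagonal entries of $A$, and oddly for the other entries.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Let $B$ be an open disc. We say that a uniformly elliptic symmetric matrix $A$ \emph{has a $(\lambda,\sigma)$-quasimode in $B$} if $A-I$ has compact support in $B$ and there is a real $\psi\in W^1_2(B)$, with compact support in $B$, such that
$$
\|\Div(AD\psi)+\lambda\psi\|_{L_2(B)}<\sigma\|\psi\|_{L_2(B)}.
$$

Recall that symmetric matrices $A_j$ with a common ellipticity constant $G$-converge to $A$ in $B$ if, for each $f\in W^{-1}_2(B)$, the solutions $w_j\in\mathring W^1_2(B)$ of $\Div(A_jDw_j)=f$ converge weakly to the solution for $A$. Almost everywhere convergence implies $G$-convergence; see \cite[Chapter 1]{Alr}.

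\begin{lemma}\label{lem3}
Suppose that $A$ has a $(\lambda,\sigma)$-quasimode in $B$, that $A_j$ $G$-converge to $A$, and that $A_j=I$ outside a fixed compact subset of $B$. Then $A_j$ has a $(\lambda,\sigma)$-quasimode in $B$ for all large $j$.
\end{lemma}

\begin{proof}
Let $F\subset B$ be a closed disc containing the supports of $\psi$, $A-I$, and all $A_j-I$. Define $w_j$ as above with $f=\Div(AD\psi)\in L_2(B)$. Then $w_j\to\psi$ in $L_2(B)$. The $w_j$ are harmonic in $B\setminus F$, so they tend to zero there locally in $C^1$. If $\zeta\in C_0^\infty(B)$ equals $1$ near $F$, then $\zeta w_j\to\psi$ and $\Div(A_jD(\zeta w_j))\to f$ in $L_2(B)$.
\end{proof}

\begin{proposition}\label{prop2}
Let $K>1$, $0<\beta<K/(K+1)$, and let $B$ be a disc. For arbitrarily large $\lambda$, there is a smooth matrix satisfying \eqref{ell}, with determinant $1$, that has a $(\lambda,\exp(-\lambda^\beta))$-quasimode in $B$.
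\end{proposition}

\begin{proof}
Choose $1<K_0<K_1<K$ with $\beta<K_0/(K_0+1)$, and take $X$, $A$, $u$ from Proposition \ref{prop1}. The function $\psi=\eta(|x|-X)u$ satisfies
\begin{equation}\label{qm}
\|\Div(AD\psi)+\psi\|_{L_2(\cC_T)}\le N\exp(-T^{2K_0})\|\psi\|_{L_2(\cC_T)}.
\end{equation}
Let $Y\in[X\log T,2X\log T]$ be such that $2\pi Y$ is a multiple of $T$. We regard $A$ and $\psi$ as $2\pi Y$-periodic in $y$, and map the part $|x|\le X+3$ of this wider cylinder onto an annulus by
$$
\Phi(x,y)=\sqrt{Y^2+2Yx}\;e^{iy/Y}.
$$
The map $\Phi$ preserves area, and the singular values of $D\Phi$ tend to $1$ uniformly as $T\to\infty$. Hence $(D\Phi\,A\,D\Phi^{\top})\circ\Phi^{-1}$, extended by $I$, has determinant $1$ and satisfies \eqref{ell} for large $T$. With this matrix, $\psi\circ\Phi^{-1}$ satisfies \eqref{qm} in $\bR^2$.

Now move and scale the disc $\{r<2Y\}$ onto $B$. If $\varrho$ is the radius of $B$, this produces a $(\lambda,\sigma)$-quasimode with
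$$
\lambda=(2Y/\varrho)^2\le N\varrho^{-2}T^{2K_0+2}(\log T)^6,\quad \sigma=2N\lambda\exp(-T^{2K_0}).
$$
As $T\to\infty$ we have $\lambda\to\infty$, and eventually $\sigma\le\exp(-\lambda^\beta)$. Finally, mollify the matrix, divide it by the square root of its determinant, and apply Lemma \ref{lem3}. Both operations preserve \eqref{ell}.
\end{proof}

As in \cite{CZ}, we place such structures in a sequence of discs. Fix discs $B_k\Subset\Omega\setminus\{z_0\}$ with disjoint closures that shrink to $z_0$, and numbers $\epsilon_k\in(0,1)$ tending to zero. Suppose that, for each $k$, a matrix $A_k$ satisfies \eqref{ell} and has a $(\lambda_k,\sigma_k)$-quasimode $\psi_k$ in $B_k$, where
\begin{equation}\label{large}
\sigma_k\le1,\quad\lambda_k\ge\max(2^k,1/\epsilon_k).
\end{equation}
Let $A^0=A_k$ in $B_k$ and $A^0=I$ elsewhere. Choose $\chi_k\in C_0^\infty(B_k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ near $\supp\psi_k$. For parameters $t_k\in[1,1+\epsilon_k]$, set
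\begin{equation}\label{final}
A=\Big(1+\sum_k(t_k-1)\chi_k\Big)A^0.
\end{equation}
We pass from quasimodes to eigenfunctions by averaging over these parameters, in the spirit of Hassell \cite{Ha}.

\begin{lemma}\label{lem4}
For some choice of $(t_k)$, the operator $\cL$ with the matrix \eqref{final} has, for all large $k$, an eigenfunction $\phi_k$ with eigenvalue $\mu_k\in[\lambda_k-1,2\lambda_k+2]$ such that
\begin{equation}\label{energy}
\int_{\Omega\setminus B_k}|D\phi_k|^2\le\lambda_k^3\sigma_k.
\end{equation}
Consequently, for any $\omega\Subset\Omega\setminus\{z_0\}$ and all large $k$,
\begin{equation}\label{small}
\|\phi_k\|_{L_2(\omega)}^2\le N\lambda_k^3\sigma_k,
\end{equation}
where $N$ is independent of $k$.
\end{lemma}

\begin{proof}
Fix $k$ and all parameters except $t=t_k$. We can write
$$
A/t=\chi_kA^0+A'/t,
$$
where $A'\ge0$ does not depend on $t$ and $A'\ge K^{-1}I$ outside $B_k$. Let $\nu_1(t)\le\nu_2(t)\le\cdots$ be the eigenvalues of $\cL/t$. By the min-max principle they are Lipschitz and nonincreasing in $t$. Comparison with the Laplacian on a square containing $\Omega$ gives $\nu_j(t)\ge j/N$. By analytic perturbation theory \cite[Chapter VII]{Ka}, wherever $\nu_j$ is differentiable,
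\begin{equation}\label{hf}
\nu_j'(t)=-t^{-2}\int_\Omega A'D\phi\cdot D\phi
\end{equation}
for some normalized eigenfunction $\phi$ belonging to $\nu_j(t)$.

Since $A/t=A_k$ near $\supp\psi_k$, for every $t$ some $\nu_j(t)$ lies in the interval $I_k=[\lambda_k-\sigma_k,\lambda_k+\sigma_k]$, and necessarily $j\le N\lambda_k$. Let $e_k$ be the minimum of $\int_{\Omega\setminus B_k}|D\phi|^2$ over the normalized eigenfunctions of $\cL/t$ with eigenvalues in $I_k$. By \eqref{hf} and the monotonicity of $\nu_j$,
$$
\int_1^{1+\epsilon_k}e_k\,dt\le N\sum_{j\le N\lambda_k}\int_{\{t:\,\nu_j(t)\in I_k\}}|\nu_j'(t)|\,dt\le N\lambda_k\sigma_k,
$$
with $N$ depending only on $K$ and $\Omega$.

Now let the $t_k$ be independent and uniformly distributed. Since $\epsilon_k\to0$, the matrix $A\in L_\infty$ depends continuously on the sequence of parameters in the product topology. By the Rellich theorem, $e_k$ is then lower semicontinuous, and hence measurable. Fubini's theorem and \eqref{large} show that its expectation is at most $N\lambda_k^2\sigma_k$. So the probability that $e_k>\lambda_k^3\sigma_k$ is at most $N2^{-k}$, and the Borel--Cantelli lemma gives \eqref{energy}. The corresponding eigenvalue of $\cL$ lies in $t_kI_k\subset[\lambda_k-1,2\lambda_k+2]$.

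To prove \eqref{small}, take $\zeta\in C_0^\infty(\Omega\setminus\{z_0\})$ with $\zeta=1$ on $\omega$. For large $k$ its support does not meet $B_k$. Testing the equation with $\zeta^2\phi_k$ yields
$$
\mu_k\|\zeta\phi_k\|_{L_2}^2\le N\|D\phi_k\|_{L_2(\Omega\setminus B_k)}\big(\|D\phi_k\|_{L_2(\Omega\setminus B_k)}+\|\zeta\phi_k\|_{L_2}\big),
$$
and \eqref{small} follows from \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In both parts we choose $K_k\in(1,K)$, $\beta_k\in(1/2,K_k/(K_k+1))$, and $\epsilon_k\to0$ with $(1+\epsilon_k)K_k\le K$. Proposition \ref{prop2}, applied with $K_k$, $\beta_k$, and $B_k$, provides smooth $A_k$ and $\lambda_k$ satisfying \eqref{large} with $\sigma_k=\exp(-\lambda_k^{\beta_k})$. The matrix \eqref{final} then satisfies \eqref{ell} and is smooth away from $z_0$. We take the parameters $t_k$ and the eigenfunctions from Lemma \ref{lem4}.

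For (i), let $K_k\to K$ and $\beta_k\to K/(K+1)$. Since $\mu_k\le2\lambda_k+2$, the assertion follows from \eqref{small}.

For (ii), let $K_k\to1$. Then $A(z)\to I$ as $z\to z_0$, so $A$ is continuous. Because $\beta_k>1/2$, we can take each $\lambda_k$ so large that
$$
k\lambda_k^3\exp(-\lambda_k^{\beta_k})\le\exp\big(-2\Theta(\mu)\sqrt\mu\,\big)\quad\text{for all }\mu\in[\lambda_k-1,2\lambda_k+2].
$$
The assertion again follows from \eqref{small}.
\end{proof}

\begin{remark}
Lemma \ref{lem4} is not needed to disprove Statement \ref{st1}. Take $A=A^0$, normalize $\psi_k$, and let $u_k$ be its projection onto the eigenfunctions with eigenvalues at most $\lambda_k+1$. Then $\|u_k-\psi_k\|_{L_2}\le\sigma_k$. For large $k$, this gives $\|u_k\|_{L_2(\omega)}\le\sigma_k$ and $\|u_k\|_{L_2(\Omega)}\ge1/2$. Since $\det A^0=1$, the operator $-\cL$ is here the Laplace--Beltrami operator of the metric $(A^0)^{-1}$. The argument uses only a neighborhood of $z_0$. Thus every closed surface carries a continuous Riemannian metric, smooth except at one point, for which the spectral inequality fails.
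\end{remark}

\section{Isotropic case}\label{sec4}

Following Marino and Spagnolo \cite{MS}, we approximate matrices by scalar coefficients. We need three more standard facts; see \cite[Chapter 1]{Alr}. First, $G$-convergence is metrizable on the set of matrices satisfying \eqref{ell}. Second, it is local. Third, layers of equal and vanishing width, with alternating scalar conductivities $a_+$ and $a_-$, $G$-converge to the matrix with eigenvalue $2a_+a_-/(a_++a_-)$ across the layers and $(a_++a_-)/2$ along them.

\begin{proof}[Proof of Theorem \ref{thm2}]
Given $K>1$, set $K_*=(K+K^{-1})/2>1$, so that
$$
K=K_*+\sqrt{K_*^2-1},\quad \frac{K_*}{K_*+1}=\frac{K^2+1}{(K+1)^2}.
$$
A constant symmetric matrix with eigenvalues $K_*^{-1}\le p\le q\le K_*$ is the $G$-limit of layers with conductivities
$$
a_\pm=q\pm\sqrt{q^2-pq}.
$$
Here $a_+\le K$ and $1/a_-=p^{-1}+\sqrt{p^{-2}-(pq)^{-1}}\le K$. For the identity matrix, $a_\pm=1$.

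Let $0<\beta<K_*/(K_*+1)$, and let $A$ be a matrix from Proposition \ref{prop2} with $K_*$ in place of $K$. Approximate $A$ uniformly by matrices that are constant on the squares of a fine grid. Replace each constant by thin layers as above, and then mollify. By locality and metrizability, a diagonal sequence gives smooth functions $a_j$, with $K^{-1}\le a_j\le K$ and $a_j=1$ outside a fixed compact subset of $B$, such that $a_jI$ $G$-converge to $A$. By Lemma \ref{lem3}, $a_jI$ has a $(\lambda,\exp(-\lambda^\beta))$-quasimode in $B$ for large $j$.

Thus Proposition \ref{prop2}, without the condition on the determinant, holds for scalar matrices when $\beta<(K^2+1)/(K+1)^2$. This bound is greater than $1/2$ for every $K>1$, and the matrix \eqref{final} is scalar if all the $A_k$ are. The proof of Theorem \ref{thm1} now applies with this bound in place of $K/(K+1)$.
\end{proof}

\end{document}
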